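\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\def\bfa{{\bf a}}
\def\bfw{{\bf w}}
\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbq{{\mathbb Q}}
\def\bbr{{\mathbb R}}
\def\Se{Sasakian-Einstein }
\def\Ke{K\"ahler-Einstein }
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[The existence problem for Sasakian-Einstein links]{The existence problem for Sasakian-Einstein metrics on links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In this paper we ask which links of weighted homogeneous isolated hypersurface singularities are Sasakian-Einstein. We give an explicit answer for the branched covers of dimension $5$. We also show that in high dimensions the question is universal: already on the standard sphere it contains the K-semistability problem for every divisor, however singular, in every weighted projective space. Throughout, a link $L_F$ is called \Se if it has such a structure with the Reeb foliation and the transverse complex structure that come from the weighted $\bbc^*$-action.

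Boyer and Galicki \cite{BG06} found Einstein metrics on rational homology spheres among the links of
$$F=z_0^k+f(z_1,\dots,z_m),$$
using a sufficient condition from \cite{BGK05}. Gauntlett, Martelli, Sparks and Yau \cite{GMSY07} then found the Lichnerowicz obstruction. For Brieskorn-Pham polynomials with a Fano quotient it is essentially the only obstruction, by Ghigi and Koll\'ar \cite{GK07} for pairwise coprime exponents and by Liu, Sano and Tasin \cite{LST25} in general. Collins and Sz\'ekelyhidi \cite{CS19} proved that existence is equivalent to K-polystability, and decided it for several series in dimension $5$ with a larger torus action. For other polynomials there are sufficient conditions and some unstable examples \cite{ST24,CFST26}. Park and Won \cite{PW21} completed the list of simply connected rational homology $5$-spheres that carry some \Se metric, which is a different question from deciding a given link.

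There is a natural candidate for a general answer. Let $f$ have weights $\bfw=(w_1,\dots,w_m)$ and degree $d$, write $|\bfw|=\sum w_i$, and put
$$c=1-\frac1k,\qquad \lambda=\frac{|\bfw|-cd}{m}.$$
The Fano condition is $\lambda>0$. For $\mu\in\bbr^m$ let $\mu(f)$ be the least $\mu$-weight of a monomial of $f$. We say that $F$ \emph{passes the Newton test} if $\lambda>0$ and, in every weighted homogeneous system of coordinates $z_1,\dots,z_m$,
\begin{equation}\label{newton}
\sum_{i=1}^m\Bigl(1-\frac{\lambda}{w_i}\Bigr)\mu_i>c\,\mu(f)\qquad\text{for all }\mu\notin\bbr\bfw .
\end{equation}
Equivalently, the point with coordinates $(1-\lambda/w_i)/c$ lies in the interior of the Newton polytope of $f$, viewed in the hyperplane of exponents of degree $d$. The difference of the two sides of (\ref{newton}) is the Futaki invariant of a degeneration of $f$ inside $\bbc^m$. Degenerations of this kind are the ones used in \cite{CXY16}, and the Lichnerowicz inequalities $\lambda<w_i$ are special cases. One may ask whether this test, or some other explicit rule, decides existence for all links.

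Our first theorem shows what such a rule would have to accomplish.

\begin{thm}\label{thm1}
Fix weights $\bfa=(a_1,\dots,a_m)$ with $m\geq2$, a degree $d$, and a rational number $c$ with $0<cd<|\bfa|$. There is a neighborhood $U$ of $0$ in the space of weighted homogeneous polynomials of degree $d$ with the following property. For every sufficiently large $N$ there is an explicit family $F_f$, $f\in U$, of weighted homogeneous polynomials in $N$ variables, with fixed weights and isolated singularities, such that:
\begin{enumerate}
\item $L_{F_f}$ is a homotopy sphere, and it is diffeomorphic to $S^{2N-3}$ if $N$ is even;
\item for $f\neq0$, the link $L_{F_f}$ is \Se if and only if the pair $(\bbp(\bfa),c\dv f)$ is K-semistable.
\end{enumerate}
The same holds with nontrivial simply connected rational homology spheres in place of homotopy spheres.
\end{thm}

No assumption is made on $f$. It may be singular, reducible or non-reduced, and since the pair does not change when $f$ is rescaled, every pair occurs. Thus each semistable locus in the wall crossing of Ascher, DeVleming and Liu \cite{ADL24} is the Einstein locus of a smooth family of Sasakian structures on a standard sphere. The K-semistability of any Fano complete intersection is also encoded by a single link (Corollary \ref{ci}). In Example \ref{fail} we write down rational homology spheres that pass the Newton test and are not Sasakian-Einstein.

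In dimension $5$ the situation is entirely different.

\begin{thm}\label{thm2}
Let $f(z_1,z_2,z_3)$ be weighted homogeneous with an isolated singularity, and with $w_i+w_j<d$ for $i\neq j$. Let $k\geq2$, and suppose that $k=2$ or $|\bfw|\leq d$. Then the link of $z_0^k+f$ is \Se if and only if $z_0^k+f$ passes the Newton test.
\end{thm}

The hypotheses lose nothing. If $w_i+w_j\geq d$ for some $i\ne j$, then $f$ is smooth or of type $A$. In the latter case $F$ is equivalent to $xy+z_0^k+z^l$, which is treated in \cite{CS19}. If $w_i+w_j<d<|\bfw|$, then $f$ is a rational double point of type $D$ or $E$. Completing a square writes $F$ as a double cover, to which the theorem applies. So existence is decided for all five-dimensional links of the form considered in \cite{BG06}, for every choice of coefficients. These include the links of all weighted homogeneous threefold double points, in particular all compound Du Val points. We do not treat the threefold triple points that are not of the form $z_0^k+f$, and we do not know the first dimension in which the Newton test fails.

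\section{Pairs and Branched Covers}

Let $R=\bbc[z_1,\dots,z_n]$ be graded by positive rational weights $\bfw$. For a $\bbq$-divisor $\Delta=\sum c_j\dv g_j$ with the $g_j$ homogeneous, put
$$\lambda(\Delta)=\frac1n\Bigl(|\bfw|-\sum c_j\deg g_j\Bigr).$$
The divisor $\Delta$ descends to the orbifold $\bbp(\bfw)$. We always include the branch divisor of this orbifold in the resulting pair, whose anticanonical class then has degree $n\lambda(\Delta)$. Suppose $\Delta$ is effective and $\lambda(\Delta)>0$. We call $\Delta$ K-semistable, K-polystable or K-stable if this pair is so. Pairs that are not klt count as unstable.

By a \emph{valuation} we mean a $\bbc^*$-invariant $\bbq$-valued valuation $v$ of $\bbc(z_1,\dots,z_n)$ whose restriction to the function field of $\bbp(\bfw)$ is trivial or a multiple of a divisorial valuation. We call $v$ \emph{nontrivial} in the second case. Let $A(v)$ be its log discrepancy, computed with the form $dz_1\wedge\dots\wedge dz_n$. Let
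$$S(v)=\lim_{l\to\infty}\ \frac{1}{l\dim R_l}\ \max\sum_i v(g_i),$$
where the maximum is over bases $\{g_i\}$ of the graded piece $R_l$. It is attained by any basis compatible with the filtration defined by $v$. Set
$$\beta_\Delta(v)=A(v)-v(\Delta)-n\lambda(\Delta)S(v).$$
This is an affine function of $\Delta$.

Adding $t\deg g$ to $v(g)$ for all homogeneous $g$ adds $t|\bfw|$ to $A$ and $t$ to $S$, so it does not change $\beta_\Delta$. We may therefore \emph{normalize} $v$ so that $\min v(z_i)=0$. Then $\beta_\Delta(v)$ is the usual $\beta$-invariant of the pair on $\bbp(\bfw)$. For a nontrivial normalized $v$ one has $S(v)>0$, and by \cite{BJ20}
\begin{equation}\label{TS}
v(g)\leq n\,S(v)\deg g\qquad\text{for all homogeneous }g\neq0.
\end{equation}

Adjoin a variable $t$ of weight $w$. The \emph{extension of $v$ with $t\mapsto\tau$} is given by $\tilde v(\sum g_jt^j)=\min(v(g_j)+j\tau)$. In degree $l$ the average exponent of $t$ is asymptotic to $l/((n+1)w)$, so
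\begin{equation}\label{gauss}
A(\tilde v)=A(v)+\tau,\qquad (n+1)S(\tilde v)=nS(v)+\frac{\tau}{w}.
\end{equation}
In particular, the monomial valuation with weights $\mu$ has $A=\sum\mu_i$ and $nS=\sum\mu_i/w_i$. Hence (\ref{newton}) says that $\beta_{c\dv f}>0$ on nontrivial monomial valuations.

We use the following results.

\begin{enumerate}
\item[(K1)] $\Delta$ is K-semistable if and only if $\beta_\Delta\geq0$. It is K-stable if and only if $\beta_\Delta(v)>0$ for all nontrivial $v$ \cite{Fuj19,Li17,BX19}. If a torus acts on a log Fano pair, invariant valuations suffice to test K-semistability \cite{Zhu21}.
\item[(K2)] In a $\bbq$-Gorenstein family of log Fano pairs, the function $\min\{1,\delta\}$ is constructible and lower semicontinuous \cite{BLX22}. Here $\delta$ is the infimum of $(A(v)-v(\Delta))/(n\lambda(\Delta) S(v))$ over nontrivial normalized $v$. In particular K-semistability is an open condition.
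\item[(K3)] If two log Fano pairs are related by a finite crepant Galois cover, then one is K-semistable, respectively K-polystable, exactly when the other is \cite{LZ22,Zhu21}.
\item[(K4)] A Fano orbifold has a \Ke orbifold metric if and only if it is K-polystable \cite{Ber16,LXZ22,LT19}.
\end{enumerate}

The first lemma is a form of the cone construction of Li and Liu \cite{LL19}.

\begin{lem}\label{cone}
Let $t$ have weight $w$, and let $H=\{t=0\}\subset\bbc^n\times\bbc$. Let $\Delta'$ be an effective homogeneous divisor on $\bbc^n\times\bbc$ that does not contain $H$. Suppose that $\Delta=\Delta'|_H$ is K-semistable and that $\lambda=\lambda(\Delta)\leq w$. Then $\Delta'+(1-\lambda/w)H$ is K-semistable, with the same value of $\lambda$.
\end{lem}

\begin{proof}
The value of $\lambda$ is immediate. Rescaling $t$ degenerates $\Delta'$ to $\Delta\times\bbc$, so by (K2) we may assume $\Delta'=\Delta\times\bbc$. The pair is then klt and invariant under rescaling $t$. The invariant valuations are the extensions $\tilde v$ above, and (\ref{gauss}) gives
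$$\beta(\tilde v)=\beta_\Delta(v)+\tau-\Bigl(1-\frac\lambda w\Bigr)\tau-\frac{\lambda\tau}{w}=\beta_\Delta(v).$$
Now apply (K1).
\end{proof}

Starting from one variable and taking $\lambda=w_{\min}=\min w_i$, we find that $\sum(1-w_{\min}/w_i)\dv z_i$ is K-semistable. Hence every normalized valuation satisfies
\begin{equation}\label{ambient}
A(v)\geq n\,w_{\min}S(v).
\end{equation}

The next lemma uses convexity in the manner of Fujita's work on hyperplane arrangements \cite{Fuj21}. Let $g\in R$ be homogeneous of degree $D$. Adjoin variables $T_1,\dots,T_r$ of weight $D$, and put
$$T_0=-g-T_1-\dots-T_r,\qquad \Delta_s=\sum_{i=0}^rs_i\dv T_i\quad\text{for }s\in\bbq^{r+1}.$$

\begin{lem}\label{sum}
Let $c\geq0$, and assume $\lambda=\lambda(c\dv g)>0$. Put $\kappa=1-\lambda/D$, and suppose that $\sum s_i=c+r\kappa$. Then $\lambda(\Delta_s)=\lambda$, and the following hold.
\begin{enumerate}
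\item If $c\dv g$ is K-semistable and $s_i\leq\kappa$ for all $i$, then $\Delta_s$ is K-semistable.
\item If $\Delta_s$ is K-semistable, then so is $c\dv g$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|\bfw|+rD-D(c+r\kappa)=(n+r)\lambda$, which is the first assertion.

(1) The hypotheses force $\kappa\geq c\geq 0$. They place $s$ in the convex hull of the points $s^{(j)}$ that have $j$-th entry $c$ and all other entries $\kappa$. For fixed $j$, the functions $z_1,\dots,z_n$ and $T_i$, $i\neq j$, are coordinates on $\bbc^{n+r}$. Where these $T_i$ vanish we have $T_j=-g$. So $r$ applications of Lemma \ref{cone} show that $\Delta_{s^{(j)}}$ is K-semistable. Since $\beta$ is affine in the boundary, $\Delta_s$ is K-semistable.

(2) Extend a valuation $v$ by $T_i\mapsto v(g)$ for $i\geq1$. Then $\tilde v(T_0)=v(g)$ as well, and (\ref{gauss}) gives $\beta_{\Delta_s}(\tilde v)=\beta_{c\dv g}(v)$.
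\end{proof}

\section{Sasakian-Einstein links and K-stable pairs}

Recall that $L_F$ is \Se exactly when the orbifold $(\{F=0\}\setminus0)/\bbc^*$ is Fano and K\"ahler-Einstein \cite{BGK05}. Let $G\in R$ have degree $D$ and an isolated singularity, and consider
$$F=G+t_0^{k_0}+\dots+t_r^{k_r},\qquad k_i\geq2.$$
Setting $T_i=t_i^{k_i}$ exhibits $\{F=0\}$ as a crepant Galois cover of $(\bbc^{n+r},\Delta_s)$, where $g=G$ and $s_i=1-1/k_i$. By (K3) and (K4),
\begin{equation}\label{reduce}
L_F\text{ is Sasakian-Einstein}\iff\Delta_s\text{ is K-polystable}.
\end{equation}
For $r=0$ the divisor is $\Delta_s=(1-1/k_0)\dv G$. In general put
\begin{equation}\label{lam}
\lambda=\lambda(\Delta_s)=\frac{1}{n+r}\Bigl(|\bfw|-D+\sum_{i=0}^r\frac D{k_i}\Bigr),\qquad c(x)=\frac{|\bfw|-nx}{D}.
\end{equation}
Thus $\lambda(c(x)\dv G)=x$, and $\sum s_i=c(\lambda)+r(1-\lambda/D)$.

\begin{prop}\label{link}
Assume that $|\bfw|<D$, that $c(\lambda)>0$, and that $0<\lambda<D/k_i$ for all $i$.
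\begin{enumerate}
\item If $c(b)\dv G$ is K-semistable for some $b>\lambda$, then $L_F$ is Sasakian-Einstein.
\item If $L_F$ is Sasakian-Einstein, then $c(\lambda)\dv G$ is K-semistable.
\end{enumerate}
\end{prop}

\begin{proof}
Part (2) follows from (\ref{reduce}) and Lemma \ref{sum}(2).

For (1), note that $c(0)<1$ and that $\dv G$ is smooth away from the origin. Hence $\beta_{c(0)\dv G}(v)=A(v)-c(0)v(G)\geq0$ for normalized $v$. By convexity, $c(x)\dv G$ is K-semistable for $0<x\leq b$.

Let $s^*$ have all entries equal to $(r+|\bfw|/D)/(r+1)$. These entries are less than $1$, and $\lambda(\Delta_{s^*})=0$. Since $G$ has an isolated singularity, the divisors $\dv T_i$ have simple normal crossings away from the origin. Therefore $\beta_{\Delta_{s^*}}(v)>0$ for every nontrivial $v$.

Put $s'=s+\eta(s-s^*)$ for a small rational $\eta>0$. Then $\lambda'=\lambda(\Delta_{s'})=(1+\eta)\lambda$ is at most $b$. The strict inequalities $s_i<1-\lambda/D$ give $s_i'\leq1-\lambda'/D$. By Lemma \ref{sum}(1), $\beta_{\Delta_{s'}}\geq0$. The point $s$ lies strictly between $s'$ and $s^*$, so $\beta_{\Delta_s}(v)>0$ for all nontrivial $v$. Thus $\Delta_s$ is K-stable, and (\ref{reduce}) applies.
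\end{proof}

\section{Branched Covers in Dimension Five}

We now take $m=3$ and the hypotheses of Theorem \ref{thm2}. We may assume $\lambda>0$ and that $w_1,w_2,w_3$ are integers with greatest common divisor $1$. Write
$$\beta=\beta_{c\dv f},\qquad \kappa(x)=1-\frac{\lambda}{x}.$$
Because the singularity is isolated, $f$ is irreducible, and for each $l$ it contains a monomial $z_l^a$ or $z_l^az_i$. Together with $w_i+w_j<d$ this gives $w_l\leq d/2$ for all $l$. It follows that $|\bfw|-d<2d/k$ in both cases of the theorem, that is,
\begin{equation}\label{kd}
\kappa(d)>c.
\end{equation}

No nontrivial $\bbc^*$-action on $\bbp(\bfw)$ preserves the pair. Such an action would lift to a derivation of $R$ of degree $0$ preserving $(f)$. After subtracting a multiple of the Euler field we get a nonzero derivation of degree $0$ that kills $f$. The partial derivatives $f_i$ form a regular sequence, so this derivation is a combination of the fields $f_i\partial_j-f_j\partial_i$. These have degree $d-w_i-w_j>0$, which is a contradiction. So K-polystability and K-stability agree for $c\dv f$. By (\ref{reduce}) and (K1), a \Se link passes the Newton test.

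Conversely, assume (\ref{newton}). Taking for $\mu$ the coordinate vectors gives $\lambda<w_{\min}$. Let $v$ be a nontrivial valuation. We must show that $\beta(v)>0$.

We use two standard tools, combined as in \cite{AZ22}. First, any two filtrations of a finite-dimensional vector space have a common compatible basis. Second, let $E$ be a smooth curve through a smooth point $Q$ of a surface $Y$, and let $v$ be centered at $Q$. If $h\in\mathcal O_{Y,Q}$ and $h|_E$ vanishes to order $j$ at $Q$, then inversion of adjunction gives
\begin{equation}\label{adj}
v(h)\leq j\,\bigl(A_Y(v)-v(E)\bigr).
\end{equation}

Choose homogeneous coordinates for which $\sum v(z_i)$ is maximal. This is possible because $v$ takes finitely many values on each graded piece of $R$. Put $\mu_i=v(z_i)$, and let $\mu$ also denote the monomial valuation with these weights. Normalize $v$, so that $\min\mu_i=0$. If $v=\mu$ we are done by (\ref{newton}), so assume $v\neq\mu$.

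\begin{lem}\label{case1}
If $\mu\neq0$, then $\beta(v)>0$.
\end{lem}

\begin{proof}
Choose a basis $t_1,t_2$ of the group of Laurent monomials of degree $0$ with $\mu(t_1)=0<\mu(t_2)$. Let $Y$ be the surface $\bbc^*\times\bbc$ with coordinates $t_1,t_2$, and let $E=\{t_2=0\}$. Since $v\neq\mu$, the center of $v$ on $Y$ is a point $Q=\{t_1+\theta=t_2=0\}$ with $\theta\neq0$.

The numerator of $t_1+\theta$ is an irreducible binomial $q$ with $v(q)>\mu(q)$. Its two monomials have no variable in common. Neither of them is a single variable, for otherwise replacing that variable by $q$ would increase $\sum v(z_i)$. Let $e=\deg q$. Then $e\geq2w_{\min}>2\lambda$, and two of the three weights have sum at most $e$. Hence $|\bfw|\leq e+d/2$.

We claim that
\begin{equation}\label{ke}
\kappa(e)\geq c,\qquad\text{that is,}\qquad\lambda\leq e/k.
\end{equation}
For $k=2$ this has just been shown. Suppose $|\bfw|\leq d$. If $d\leq3e$, then $3\lambda\leq d/k\leq3e/k$. If $d>3e$, then
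$$3\lambda=|\bfw|-cd\leq e-\bigl(c-\tfrac12\bigr)d\leq e-3e\bigl(c-\tfrac12\bigr)<\frac{3e}{k}.$$
This proves the claim.

Put $\epsilon=A(v)-\sum\mu_i=A_Y(v)-v(E)$. For homogeneous $g$ let $j(g)$ be the multiplicity of $q$ in the initial form $\ini_\mu g$. Dividing $g$ by a monomial of $\ini_\mu g$ and applying (\ref{adj}) gives
\begin{equation}\label{vg}
v(g)\leq\mu(g)+\epsilon\, j(g).
\end{equation}
Take a basis of $R_l$ compatible with $v$ and with the lexicographic valuation $(\mu,j)$. Its initial forms are a basis of $R_l$ compatible with $\ord_q$, so the average of $j$ is asymptotic to $l/(3e)$. Therefore $3S(v)\leq\sum\mu_i/w_i+\epsilon/e$, and
\begin{equation}\label{bv}
\beta(v)\geq\beta(\mu)+\kappa(e)\,\epsilon-c\bigl(v(f)-\mu(f)\bigr).
\end{equation}
Let $j=j(f)$. If $j\leq1$, then (\ref{ke}), (\ref{vg}) and (\ref{bv}) give $\beta(v)\geq\beta(\mu)>0$.

Suppose that $j\geq2$. Assume first that only one entry $\mu_l$ vanishes. The two monomials of $q$ have the same $\mu$-weight and are not both powers of $z_l$. So each of them contains one of the other two variables, and $\mu(q)\geq\max\mu_i$. Thus $\mu(f)\geq2\max\mu_i$. This is impossible, because $f$ contains a monomial $z_l^a$ or $z_l^az_i$.

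We may therefore assume $\mu=(0,0,\tau)$ with $\tau>0$. Then $q=q(z_1,z_2)$ and $w_1+w_2\leq e$. Since $f$ is irreducible, $\mu(f)=0$. So $q^j$ exactly divides $f(z_1,z_2,0)$, and $je\leq d$. We next show that
\begin{equation}\label{flex}
\gamma:=\kappa(w_3)+\frac{\kappa(e)}{j}-c>0.
\end{equation}
This is clear if $c\leq\kappa(w_3)$. Otherwise, using $cd=|\bfw|-3\lambda$ and $d\geq w_3$, we obtain
$$je\bigl(c-\kappa(w_3)\bigr)\leq cd-w_3\kappa(w_3)=w_1+w_2-2\lambda<e-\lambda=e\,\kappa(e),$$
which is (\ref{flex}).

The derivatives $f_1$ and $f_2$ vanish on the curve $\{z_3=q=0\}$, so $f_3$ does not. At the generic point of this curve we thus have $f=u_1z_3+u_2q^j$ with units $u_1,u_2$, and $f,q$ are local parameters. Hence $\tau+\epsilon=A(v)\geq v(f)+v(q)$ and $v(f)>0$. Inequality (\ref{bv}) now reads
$$\beta(v)\geq\kappa(w_3)\tau+\kappa(e)\epsilon-c\,v(f).$$
If $v(f)\leq\tau$, we use $\epsilon\geq v(f)/j$ from (\ref{vg}) and get $\beta(v)\geq\gamma\, v(f)>0$. If $v(f)>\tau$, then $v(q)=\tau/j$, so $\epsilon\geq v(f)-\tau+\tau/j$. In that case
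$$\beta(v)\geq\gamma\tau+\bigl(\kappa(e)-c\bigr)\bigl(v(f)-\tau\bigr)>0.\qedhere$$
\end{proof}

\begin{lem}\label{case2}
If $\mu=0$, then $\beta(v)>0$.
\end{lem}

\begin{proof}
If $v(f)=0$, then (\ref{ambient}) gives $\beta(v)\geq A(v)(1-\lambda/w_{\min})>0$. Also $\beta(\ord_f)=\kappa(d)-c>0$ by (\ref{kd}). It remains to treat the case where $v$ is centered at a point $Q$ of the curve $C=\{f=0\}\subset\bbp(\bfw)$ at which no coordinate vanishes. The surface and the curve are both smooth at $Q$.

The bundle $\mathcal O(1)$ has degree $\sigma=d/(w_1w_2w_3)$ on $C$. Write a homogeneous $g$ as $f^ag'$ with $f\nmid g'$, and let $j$ be the order of $g'|_C$ at $Q$. By (\ref{adj}),
$$v(g)\leq a\,v(f)+j\,\bigl(A(v)-v(f)\bigr).$$
Take a basis of $R_l$ compatible with $v$ and with $(a,j)$. The average of $a$ is asymptotic to $l/(3d)$, so that of $\deg g'$ is asymptotic to $2l/3$. By Riemann-Roch on $C$, the average of $j$ is then asymptotic to $\sigma l/3$. Therefore
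$$\beta(v)\geq\bigl(\kappa(d)-c\bigr)v(f)+(1-\lambda\sigma)\bigl(A(v)-v(f)\bigr).$$
So it is enough to show that $\lambda d\leq w_1w_2w_3$.

No weight $w_i$ lies in the semigroup generated by the other two. Otherwise $z_i$ minus a suitable multiple of a monomial in the other variables would vanish at $Q$, contrary to the choice of coordinates. Order the weights so that $w_1<w_2<w_3$. We have $\lambda<w_1$, and $d<2|\bfw|<6w_3$ because $cd<|\bfw|$. This settles the case $w_2\geq6$. For $w_2\leq5$ the only possible weights are
$$(3,4,5),\quad(3,5,7),\quad(4,5,6),\quad(4,5,7),\quad(4,5,11).$$
In each case $\lambda d=\frac13d(|\bfw|-cd)\leq|\bfw|^2/6<w_1w_2w_3$.
\end{proof}

By Lemmas \ref{case1} and \ref{case2} the divisor $c\dv f$ is K-stable, and (\ref{reduce}) shows that the link is Sasakian-Einstein. This proves Theorem \ref{thm2}. \qed

\section{Spheres and Rational Homology Spheres in High Dimensions}

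We now prove Theorem \ref{thm1}. The idea is to smooth the singularities of $f$ with new variables whose weight lies exactly on the Lichnerowicz bound. Such variables have no effect on semistability. Adding many further variables then moves the bound by an arbitrarily small amount. This is enough to turn semistability into stability, but not enough to repair instability.

Denote the variables of $f$ by $y_1,\dots,y_m$, and let $b=(|\bfa|-cd)/m$ be the value of $\lambda$ for $c\dv f$. After rescaling we may assume that $b$, $d$ and the $a_i$ are integers. Put
$$h=\lcm(a_1,\dots,a_m),\qquad a=b(h+1).$$
Choose distinct odd primes $p,p'$ that do not divide $a$. Let $\ell$ be a large multiple of $pp'ah$, and put
$$D=\ell d+a,\qquad e=\frac Da,\qquad M=\frac Db,\qquad e_i=\frac{D-b}{a_i}.$$
These are integers, $e$ divides $M$, and $D$ is prime to $pp'$. Introduce variables $x_1,\dots,x_m$ of weight $b$ and a variable $u$ of weight $a$, and define
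$$G_f=u\,f(y)^\ell+u^e+\sum_{i=1}^m\bigl(x_iy_i^{e_i}+x_i^M\bigr).$$
This polynomial is homogeneous of degree $D$ in $n=2m+1$ variables. Its weight vector $\bfw$ has $|\bfw|=|\bfa|+mb+a$. The polynomial $G_0$ has an isolated singularity. Hence so does $G_f$ for all $f$ in a ball $U$ around $0$.

In the notation of (\ref{lam}), put
$$c_0=c(b)=\frac{cd+a-b}{D}>0.$$
We fix $\ell$ so large that
$$c_0\leq\tfrac12,\qquad\ell d\geq2b,\qquad|\bfw|<D/3,\qquad M>\max\{p,p'\}.$$

\begin{lem}\label{up}
If $c\dv f$ is K-semistable, then so is $c_0\dv G_f$.
\end{lem}

\begin{proof}
We apply Lemma \ref{sum} with $r=1$ to $(c/\ell)\dv f^\ell$. Here $\kappa=1-b/(\ell d)\geq\frac12$. Take
$$s_0=c_0,\qquad s_1=1-\frac{1-c_0}{e-1}=1-\frac{(1-c_0)a}{\ell d}.$$
Then $s_0\leq\kappa$. Also $s_1\leq\kappa$, because $(1-c_0)a\geq a/2\geq b$. Finally,
$$s_0+s_1=1+\frac{c_0D-a}{\ell d}=\frac c\ell+\kappa.$$
So $s_0\dv(T_1+f^\ell)+s_1\dv T_1$ is K-semistable, with $\lambda=b$.

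The crepant pullback of this divisor under $T_1=u^{e-1}$ is $c_0\dv(uf^\ell+u^e)$, which is K-semistable by (K3). It is the restriction of $c_0\dv G_f$ to $x_1=\dots=x_m=0$. Now apply Lemma \ref{cone} to each $x_i$ in turn. These variables have weight $b=\lambda$, so no boundary is added.
\end{proof}

\begin{lem}\label{down}
There is a number $\eta>0$, independent of $f$, with the following property. If $f\ne0$ and $c\dv f$ is not K-semistable, then $c(x)\dv G_f$ is not K-semistable for any rational $x$ with $b-\eta<x\leq b$.
\end{lem}

\begin{proof}
We first find $\epsilon>0$ such that every unstable $c\dv f$ has a nontrivial normalized valuation $v$ with
$$\beta_{c\dv f}(v)\leq-\epsilon S(v).$$
The klt pairs form a family over an open subset of the projective space of forms of degree $d$. On it $\min\{1,\delta\}$ takes finitely many values by (K2), which gives the claim for these pairs. If the pair is not klt, there is a $v$ with $A(v)\leq c\,v(f)$, and then $\beta_{c\dv f}(v)\leq-mb\,S(v)$.

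Put $\tau=\ell\,v(f)/(e-1)=a\,v(f)/d\geq0$. Extend $v$ by $u\mapsto\tau$ and $x_i\mapsto e\tau$. Every term of $G_f$ has value at least $e\tau$. By (\ref{gauss}), $\beta_{c(x)\dv G_f}(\tilde v)\leq\phi(x)$, where
$$\phi(x)=A(v)+\tau+me\tau-c(x)e\tau-x\Bigl(mS(v)+\frac\tau a+\frac{me\tau}{b}\Bigr).$$
Since $ec_0=(cd+a-b)/a$, we find
$$\phi(b)=A(v)-mb\,S(v)-\frac{cd}{a}\,\tau=\beta_{c\dv f}(v)\leq-\epsilon S(v).$$
The function $\phi$ is affine. By (\ref{TS}) we have $\tau\leq ma\,S(v)$, so the slope of $\phi$ is at most $C\,S(v)$ in absolute value, with $C$ independent of $f$ and $v$. Take $\eta=\epsilon/C$.
\end{proof}

For $N=n+r+1$ we now define
$$F_f=G_f+t_0^{p}+t_1^{p'}+t_2^M+\dots+t_r^M.$$
It has an isolated singularity for all $f\in U$. By (\ref{lam}),
$$b-\lambda=\frac{(n+1)b+D(1-1/p-1/p')-|\bfw|}{n+r}.$$
The numerator is positive and does not depend on $r$. So for all large $r$ we have $\max\{0,b-\eta\}<\lambda<b$. Moreover $b\leq D/k_i$ for each exponent $k_i\in\{p,p',M\}$, and $c(\lambda)>c_0>0$. Thus Proposition \ref{link} applies.

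If $c\dv f$ is K-semistable, then $L_{F_f}$ is \Se by Lemma \ref{up} and Proposition \ref{link}(1). If it is not K-semistable, then $L_{F_f}$ is not \Se by Lemma \ref{down} and Proposition \ref{link}(2).

It remains to identify the link. By the Thom-Sebastiani theorem, each eigenvalue of the monodromy of $F_f$ is the product of a $D$-th root of unity, a primitive $p$-th root and a primitive $p'$-th root. Its order is therefore divisible by $pp'$. So the characteristic polynomial of the monodromy takes the value $1$ at both $1$ and $-1$. By Milnor's criterion the link is a homotopy sphere, and by Levine's formula for the Kervaire invariant it is standard when $N$ is even \cite[\S8]{Mil68}.

For the last assertion replace $t_1^{p'}$ by $t_1^M$. The argument about metrics is unchanged, since $b-\lambda$ is again a positive constant divided by $n+r$. By \cite[Theorem 3]{BG06} the link is now a rational homology sphere whose middle homology has order $p^{\nu}$. Here $\nu$ is the multiplicity of $1$ as a monodromy eigenvalue of $G_f+t_1^M+\dots+t_r^M$, and we may compute it at $f=0$. Each $x_iy_i^{e_i}+x_i^M$ is reducible and so has the eigenvalue $1$. The eigenvalues of $u^e$ are $M$-th roots of unity. For $r\geq2$ every $M$-th root of unity is an eigenvalue of $t_1^M+\dots+t_r^M$. Hence $\nu>0$. This proves Theorem \ref{thm1}. \qed

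\begin{cor}\label{ci}
Let $V\subset\bbp^{m-1}$ be a Fano complete intersection with klt singularities. There is a weighted homogeneous isolated hypersurface singularity, with link a standard sphere, that is \Se if and only if $V$ is K-semistable.
\end{cor}

\begin{proof}
Let $V$ be defined by $f_1,\dots,f_l$, of degrees $d_j\geq2$. Put $\lambda=(m-\sum d_j)/(m-l)$ and $\kappa_j=1-\lambda/d_j>0$. The divisor $\Delta=\sum\kappa_j\dv f_j$ can be written as $c\dv f$, and $\lambda(\Delta)=\lambda$. By Theorem \ref{thm1} it suffices to show that $\Delta$ is K-semistable exactly when $V$ is.

The equations $f_j=\theta\, T_j$, $\theta\in\bbc$, define a special degeneration of $(\bbc^m,\Delta)$ to $(\widehat V\times\bbc^l,\sum\kappa_j\dv T_j)$, where $\widehat V$ is the affine cone over $V$. The formulas (\ref{gauss}) hold equally for the graded ring of $\widehat V$. The computation in Lemma \ref{cone} therefore shows that this degeneration has Futaki invariant zero, and that its central fiber is K-semistable exactly when $V$ is. If the central fiber is K-semistable, so is $\Delta$, by (K2). Conversely, a special degeneration of a K-semistable pair with Futaki invariant zero has K-semistable central fiber \cite[Lemma 3.1]{LWX21}.
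\end{proof}

The K-stability of general Fano complete intersections was established only recently \cite{CDG26}. For arbitrary singular ones no explicit criterion is known.

\begin{exmp}[Failure of the Newton test]\label{fail}
Give $x_1,\dots,x_{m-1}$ weight $2$ and $y$ weight $5$. Put $q=\sum x_i^2$ and $g=\sum x_i^{11}$, and consider
$$F=z_0^3+f,\qquad f=y^4x_1+\theta\, y^2q^3+g.$$
For small $\theta\neq0$ the singularity is isolated. Since $d=22$ is prime to $3$, the link is a rational homology sphere of dimension $2m-1$ by \cite[Theorem 3]{BG06}. We have
$$c=\frac23,\qquad\lambda=2-\frac{35}{3m}.$$
Assume $m\geq87$.

The only homogeneous changes of coordinates are the linear changes of the $x_i$ and the rescalings of $y$. In any such coordinates, add a multiple of $\bfw$ to $\mu$ so that the weights of the $x_i$ sum to zero. The left side of (\ref{newton}) is then $(1-\lambda/5)\mu_y$. The quadric $q$ is nondegenerate, so $\mu(q)\leq0$. Smooth hypersurfaces of degree $11$ are stable in the sense of Mumford, so $\mu(g)\leq0$, with equality only if all the $x_i$ have weight zero. Thus $\mu(f)\leq\min\{2\mu_y,\mu(g)\}$. Since $0<1-\lambda/5<2c$, inequality (\ref{newton}) holds in each of the cases $\mu_y>0$, $\mu_y<0$ and $\mu_y=0$. So $F$ passes the Newton test.

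Now take the valuation of $\bbc[x_1,\dots,x_{m-1}]$ that is monomial in the parameters $x_1,q$ at the generic point of $\{x_1=q=0\}$, with weights $12$ and $2$. Let $v$ be its extension with $y\mapsto-3$. Then $v(f)\geq0$ and $A(v)=11$. Consider the basis of $R_l$ consisting of monomials in $y,x_1,q$ multiplied by lifts of a basis of $R/(y,x_1,q)$. It gives
$$mS(v)\geq-\frac35+\frac{12}{2}+\frac24=\frac{59}{10}.$$
Hence
$$\beta_{c\dv f}(v)\leq11-\frac{59}{10}\lambda=-\frac45+\frac{413}{6m}<0.$$
By (\ref{reduce}), the link is not Sasakian-Einstein.
\end{exmp}

\end{document}
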